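\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\B}{\mc B}
\newcommand{\g}{\mf g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
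\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\sss}{ss}

\usepackage{hyperref}

\title{Wildly ramified descent for Bruhat-Tits buildings and their compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint semisimple group over a local field $k$. We recover the Bruhat-Tits building of $G$ over $k$ inside its building over an arbitrary non-archimedean extension $K$, as the set of points at which a numerical invariant, the conductor, is minimal. No tameness is required of the group or of the extension, and the minimum is half a Swan conductor.

For a finite Galois extension, we then determine exactly when the building, or its maximal Satake-Berkovich compactification, is the Galois-fixed locus: apart from tame extensions, there are two families of examples. Lastly, for a split group, a good residue characteristic $p$ and a ramified cyclic extension of degree $p$, we compute the largest distance from a fixed point to the building in terms of the nilpotent elements whose $p$-th power vanishes.
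\end{abstract}

\tableofcontents

\newpage
\section*{Introduction}

In this article, we study how the Bruhat-Tits building of a semisimple group $G$ over a local field $k$ sits in the building of $G$ over a larger field. Descent is part of the very construction of the building $\B(G,k)$ in \cite{BT1}, \cite{BT2}. The basic result is the theorem of Rousseau \cite{Rou}, reproved by Prasad \cite{Prasad}: if $K/k$ is a finite, tamely ramified Galois extension with group $\Gamma$, then
$$\B(G,k)=\B(G,K)^{\Gamma}.$$
This fails in the presence of wild ramification, already for split groups \cite[2.6.1]{Tits}. The fixed points outside $\B(G,k)$ form the so-called barbs, and Rousseau showed that they stay at a bounded distance from it.

The difficulty is unavoidable in the analytic approach of R\'emy, Thuillier and Werner \cite{RTW1}, in which buildings are embedded in Berkovich spaces and compactified by passing to very large extensions of $k$. In \cite{RTW4}, these authors describe the image of the building in the analytic group by means of affinoid subgroups and apartments. In \cite{Chanfi}, Chanfi embeds the maximal compactification $\ol\B(G,k)$ of a possibly non-split group in the analytified wonderful compactification. He also shows that $\ol\B(G,K)^\Gamma$ is the closure of $\B(G,K)^\Gamma$, and that barbs can reach the boundary.

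This leaves three questions. What replaces Galois invariance when it is too weak, or when there is no Galois group? For which groups and which extensions are there barbs? How long are they? Each of the first three sections takes up one of them.

In the first section, we attach to each $x\in\B(G,K)$ a real number $c(x)\ge 0$, its \emph{conductor}. It measures the failure of the Moy-Prasad filtration at $x$ to be defined over $k$. Denote by $c(G)$ half the Swan conductor of the permutation representation of the absolute Galois group on the disjoint union of the set of roots and the set of simple roots of $G$. We prove the following descent theorem.

\begin{thm*}
Let $G$ be an adjoint semisimple group over $k$ and let $K/k$ be any non-archimedean extension. Then $c(x)\ge c(G)$ for every $x\in\B(G,K)$, with equality if and only if $x\in\B(G,k)$.
\end{thm*}

The group may be wildly ramified, and the extension may be wildly ramified, inseparable or transcendental. The definition of $c(x)$ is modelled on the base change conductor of Chai \cite{Chai}. The proof is a reduction to relative rank one, where the delicate case is that of the dyadic unitary groups in three variables.

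In the second section, we establish the converse of Rousseau's theorem.

\begin{thm*}
Let $G$ be absolutely simple and let $K/k$ be a finite, wildly ramified Galois extension with group $\Gamma$. Let $p$ be the residue characteristic. Then $\B(G,K)^\Gamma=\B(G,k)$ if and only if one of the following holds.
\begin{enumerate}
\item $G=\PGL_1(D)$ for a division algebra $D$ of degree prime to $p$.
\item $p=2$, the group $G$ is an outer form of type $A_{2n}$, and $Kl/l$ is tamely ramified, where $l$ is the quadratic extension that splits $G$.
\end{enumerate}
\end{thm*}

In the third section, we measure the barbs. Assume that $G$ is absolutely simple and that $p$ is good for $G$, which is no restriction in type $A$. Let $\ell_p(G)$ be half the largest norm of a cocharacter associated with a nilpotent element $e$ such that $e^{[p]}=0$, in the Lie algebra of the same type in characteristic $p$.

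\begin{thm*}
Assume that $G$ is split and that $K/k$ is ramified and cyclic of degree $p$, with generator $\sigma$ and uniformiser $\varpi$. Then
$$\max_{x\in\B(G,K)^\sigma}d\big(x,\B(G,k)\big)=\ell_p(G)\cdot v\!\left(\frac{\sigma\varpi}{\varpi}-1\right).$$
\end{thm*}

For $G=\PGL_n$ with the standard norm and $n=mp+s$, $0\le s<p$, one has
$$12\,\ell_p(G)^2=m(p^3-p)+s^3-s.$$
Thus $\ell_p(G)$ grows like $n^{3/2}$ as long as $n\le p$, but only like $n^{1/2}$ for fixed $p$ and large $n$. The proof identifies the direction of steepest ascent of the depth of $\sigma$ with an optimal cocharacter in the sense of Kempf \cite{Kempf} and Rousseau. It is a local counterpart of the way in which the canonical connection is used to bound the instability of a Frobenius pull-back, as in \cite{Langer}. We deduce a bound for every finite Galois extension and every tamely split group, which is linear in the logarithmic different and has the best possible constant (Corollary \ref{different}). We do not determine the exact length of the barbs for bad primes, for non-split groups or for extensions of higher degree.

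A short final section carries the first two theorems over to the compactified building and gives an example.

\subsection*{Notations}

\begin{itemize}
\setlength\itemsep{0em}
\item $k$ is a non-archimedean local field, $\kappa$ its finite residue field, of characteristic $p$, and $\pi$ a uniformiser. The valuation $v$ satisfies $v(\pi)=1$.
\item A non-archimedean extension of $k$ is an extension that is complete for a real valuation extending $v$. This valuation is still denoted by $v$.
\item $G$ is an adjoint semisimple $k$-group and $\g$ its Lie algebra.
\item $\Phi$ is the absolute root system and $\Delta$ a basis, both endowed with the $\ast$-action of the Galois group. We set $c(G)=\frac12\sw(\QQ^\Phi\oplus\QQ^\Delta)$, where $\sw$ is the Swan conductor.
\item We view the canonical maps $\B(G,K)\to\B(G,K')$ of \cite{Rou}, \cite[1.3.4]{RTW1} as inclusions. Distances are defined by $v$ and by a Weyl- and Galois-invariant Euclidean norm $\|\cdot\|$ on cocharacters, so that these inclusions are isometric.
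\item $A(S,K)$ is the apartment of a maximal $K$-split torus $S$. If $L$ is a Levi subgroup, its extended building $\B^e(L,K)$ is viewed inside $\B(G,K)$.
\item If a group $H$ acts on the building, $H_y$ is the stabiliser of $y$.
\end{itemize}

Besides tame descent, we use the following standard facts from \cite{BT1}, \cite{BT2}.
\begin{itemize}
\setlength\itemsep{0em}
\item (Iwasawa decomposition.) If $P=LN$ is a Levi decomposition of a parabolic $K$-subgroup, each $N(K)$-orbit in $\B(G,K)$ meets $\B^e(L,K)$ in exactly one point.
\item If $T$ is a $K$-split maximal torus, a Chevalley system $(u_\alpha)$ identifies $A(T,K)$ with $X_*(T)\otimes\RR$ in such a way that $u_\alpha(z)$ fixes $y$ if and only if $v(z)+\alpha(y)\ge0$. If $U$ is the unipotent radical of a Borel subgroup containing $T$, then $U(K)_y$ is the product, in any order, of the groups $U_\alpha(K)_y$ for $\alpha>0$.
\item $G$ becomes quasi-split over a finite unramified extension. If $G$ is quasi-split, with maximal split torus $S$, and $T=Z_G(S)$ splits over a finite Galois extension $K$, then $A(S,k)=A(T,K)^{\Gal(K/k)}$.
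\end{itemize}

\section{Descent along an arbitrary extension}

In this section, $K/k$ is any non-archimedean extension. We define the conductor and compute it on an apartment. We then determine its minimum locus, first for quasi-split groups and then in general.

\subsection{The conductor}

\subsubsection*{Valuations on vector spaces}

By a valuation on a finite-dimensional $K$-vector space $W$, we mean a function $w$ for which there is a basis $(e_i)$, called orthogonal, such that
$$w\Big(\sum a_ie_i\Big)=\min_i\big(v(a_i)+w(e_i)\big),\qquad w(e_i)\in\RR.$$
Over the local field $k$, every ultrametric norm, written additively, is of this form. Valuations pass to subspaces and quotients. They also induce a valuation $\det w$ on the top exterior power, and this construction is compatible with short exact sequences. For any basis $(e_i)$, we have $(\det w)(e_1\wedge\dots\wedge e_n)\ge\sum w(e_i)$, with equality if and only if the basis is orthogonal. In particular, if $w\le w'$, then $\det w\le\det w'$, with equality only if $w=w'$.

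Let $V$ be a $k$-vector space and $w$ a valuation on $V_K$. For a generator $\omega$ of the top exterior power of $V$, set
$$c(V,w)=(\det w)(\omega)-\big(\det (w|_V)\big)(\omega).$$
This number does not depend on $\omega$ and is unchanged by an extension of $K$. It is nonnegative. It vanishes if and only if $V$ has a basis that is orthogonal in $V_K$, in which case we say that $w$ is defined over $k$.

\begin{lem}\label{exact}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of $k$-vector spaces, and let $w'$, $w''$ be the valuations induced by $w$ on $V'_K$, $V''_K$. Then
$$c(V,w)\ge c(V',w')+c(V'',w'').$$
If equality holds, every $X\in V''$ has a lift $\tilde X\in V$ such that $w(\tilde X)=w''(X)$.
\end{lem}

\begin{proof}
Let $w_0$ be the quotient valuation of $w|_V$ on $V''$, so that $w_0(X)$ is the largest valuation of a $k$-rational lift of $X$. We have $w_0\le w''|_{V''}$, and the difference between the two sides of the inequality is $\det(w''|_{V''})-\det w_0$.
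\end{proof}

\subsubsection*{The conductor of a point}

Assume first that $G_K$ is split. For $y\in A(T,K)$, let $v_y$ be the valuation on $\g_K$ for which a basis of $X_*(T)$ and the Chevalley generators $X_\alpha$ form an orthogonal basis, with valuations $0$ and $\alpha(y)$ respectively. The map $y\mapsto v_y$ extends to a $G(K)$-equivariant map $x\mapsto v_x$ on $\B(G,K)$, compatible with extensions of $K$ and with Galois actions. The balls of $v_x$ form the Moy-Prasad filtration \cite{MP}.

\begin{defn}
The conductor of $x\in\B(G,K)$ is the number $c(x)=c(\g,v_x)$, computed over any finite extension of $K$ that splits $G$.
\end{defn}

The function $c$ is $G(k)$-invariant. It has a simple meaning in terms of a Haar measure on $\g$: a computation in an orthogonal basis shows that
$$c(x)+\int_0^1\log_{\#\kappa}\mathrm{vol}\{X\in\g,\ v_x(X)\ge s\}\,ds$$
does not depend on $x$. For the rest of this section, we enlarge $K$ so that it contains a finite Galois extension of $k$ that splits $G$.

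\begin{lem}\label{parabolic}
Let $\nu$ be a $k$-cocharacter of $G$, let $\g=\bigoplus\g(i)$ be the corresponding grading and $P_G(\nu)=LN$ the corresponding parabolic subgroup. For $n\in N(K)$ and $z\in\B^e(L,K)$, we have $c(nz)\ge c(z)$. If equality holds, then for every $X\in\g(i)$ there is $\tilde X\in X+\bigoplus_{j>i}\g(j)$ such that $v_z(\Ad(n^{-1})\tilde X)=v_z(X)$.
\end{lem}

\begin{proof}
The grading is orthogonal for $v_z$, so that $c(z)=\sum_i c(\g(i),v_z)$. The map $\Ad(n)$ preserves the filtration by the subspaces $\bigoplus_{j\ge i}\g(j)_K$ and is the identity on the graded pieces. Hence $v_{nz}$ and $v_z$ induce the same valuation on each piece, and it remains to apply Lemma \ref{exact} at each step of the filtration.
\end{proof}

\subsection{Quasi-split groups}

In this subsection, $G$ is quasi-split, $S$ is a maximal split torus, $T=Z_G(S)$, and $B=TU$ is a Borel $k$-subgroup. For a relative root $a$, the absolute roots restricting to $a$ form a single Galois orbit $\Phi_a$. We write $\g_a$ for the weight space and $U_a$ for the root group, with $U_{2a}=1$ if $2a$ is not a root. The quotient $U_a/U_{2a}$ is the vector group $\g_a$. The map $U_a(k)\to\g_a$ is surjective and, for $y\in A(T,K)$, the image of $U_a(K)_y$ is the ball $\{v_y\ge0\}$ of $(\g_a)_K$.

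\subsubsection*{The conductor on an apartment}

\begin{prop}\label{apartment}
For $y\in A(T,K)$, we have $c(y)\ge c(G)$, with equality if and only if $y\in A(S,k)$.
\end{prop}

\begin{proof}
Let $m/k$ be a finite separable extension split by $K$, with ramification index $e$ and residue degree $f$. Endow $m\otimes_kK=K^{ef}$ with the minimum $w$ of the valuations of the coordinates. The ring of integers of $m$ has a basis which is orthogonal over $k$ and has $f$ elements of valuation $j/e$ for each $0\le j<e$. Therefore
$$c(m,w)=\tfrac12\big(v(\mathrm{disc}(m/k))-f(e-1)\big),$$
which is half the Swan conductor of the permutation representation on the embeddings of $m$.

Fix $o\in A(S,k)$. The space $\g_a$ is a line over the field of definition $m$ of a root in $\Phi_a$. Since $o$ is Galois-fixed, the components of an element of $\g_a$ in the absolute root spaces all have the same valuation $v_o$. Thus $(\g_a,v_o)$ is isomorphic to $(m,w)$, up to an additive constant. As $G$ is adjoint, the fundamental coweights form a basis of $X_*(T)$, so that $(\Lie T,v_o)$ is in the same way an orthogonal sum indexed by the Galois orbits in $\Delta$. It follows that $c(o)=c(G)$.

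If $y=o+\mu$, then $v_y=v_o+\min_{\alpha\in\Phi_a}\alpha(\mu)$ on $\g_a$, whence
$$c(y)-c(o)=\sum_a\sum_{\alpha\in\Phi_a}\Big(\alpha(\mu)-\min_{\beta\in\Phi_a}\beta(\mu)\Big).$$
This sum is nonnegative, and it vanishes exactly when $\mu$ is Galois-invariant.
\end{proof}

\subsubsection*{Reduction to rank one}

The next two lemmas will be used again in Section 2.

\begin{lem}\label{rankone}
Let $Y\subset\B(G,K)$ be a $G(k)$-stable subset with the following properties.
\begin{enumerate}
\item If $P=LN$ is a parabolic $k$-subgroup with $T\subset L$, and $nz\in Y$ with $n\in N(K)$ and $z\in\B^e(L,K)$, then $z\in Y$.
\item $Y\cap A(T,K)=A(S,k)$.
\item If $a$ is a nondivisible positive root, $y\in A(S,k)$, $u\in U_a(K)$ and $uy\in Y$, then $u\in U_a(k)\,U_a(K)_y$.
\end{enumerate}
Then $Y=\B(G,k)$.
\end{lem}

\begin{proof}
By the second property, $Y$ contains $\B(G,k)$. Conversely, let $x\in Y$. Write $x=uy$ with $u\in U(K)$ and $y\in A(T,K)$. The first two properties show that $y\in A(S,k)$.

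Choose a minimal gallery $B=B_0,\dots,B_s$ of Borel $k$-subgroups containing $T$, from $B$ to its opposite, and set $V_i=U\cap B_i$. Let $a_i$ be the nondivisible root that is positive for $B_i$ and negative for $B_{i+1}$. Then $V_i=V_{i+1}\rtimes U_{a_i}$. Moreover, $V_{i+1}$ lies in the unipotent radical of the parabolic subgroup generated by $B_i$ and $B_{i+1}$, and $U_{a_i}$ lies in its Levi factor.

Suppose that $u\in V_i(K)$ and write $u=nu'$ accordingly. Then $u'y\in Y$, so that $u'y=u_0y$ for some $u_0\in U_{a_i}(k)$. The point $u_0^{-1}x=(u_0^{-1}nu_0)y$ thus lies in $Y\cap V_{i+1}(K)y$. As $V_s=1$, we obtain $x\in U(k)y$ by induction.
\end{proof}

\subsubsection*{Multipliable roots}

Suppose that $a$ and $2a$ are roots. By \cite[4.1]{BT2}, there are a finite separable extension $m/k$, a separable quadratic extension $l/m$ with conjugation $s\mapsto\bar s$, and a homomorphism $\Res_{m/k}\SU_3\to G$ which identifies $U_a(k)$ with the group of matrices
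$$n(s,z)=\begin{pmatrix}1&-\bar s&z\\0&1&s\\0&0&1\end{pmatrix},\qquad s,z\in l,\quad z+\bar z=-s\bar s.$$
In terms of elementary matrices, $\g_a=\{sE_{23}-\bar sE_{12}\}$ and $\g_{-a}=\{sE_{32}-\bar sE_{21}\}$. Extend each $k$-embedding $\tau:m\to K$ to $l$. Then $U_a(K)$ is a product, indexed by these embeddings, of groups of unitriangular $3\times3$ matrices. Given $y\in A(S,k)$, Galois invariance provides $r\in\RR$ such that, in each factor,
$$v_y(E_{12})=v_y(E_{23})=-r/2,\qquad v_y(E_{21})=v_y(E_{32})=r/2,\qquad v_y(E_{13})=-r.$$

\begin{lem}\label{unitary}
Let $u=(1+Z_\tau E_{13})_\tau\in U_{2a}(K)$. Assume that there is $\zeta\in l$ such that $v(\zeta+\bar\zeta)\ge r$ and $v(Z_\tau-\tau\zeta)\ge r$ for all $\tau$. Then $u\in U_a(k)\,U_a(K)_y$.
\end{lem}

\begin{proof}
We claim that the set
$$\Sigma=\{s\bar s+z+\bar z,\ \ s,z\in l,\ v(s)\ge r/2,\ v(z)\ge r\}$$
consists of all elements of $m$ of valuation at least $r$. If $l/m$ is tame, traces alone suffice. Otherwise, $p=2$ and $l/m$ is ramified. The set $\Sigma$ is compact, and it is stable under addition because
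$$s\bar s+s'\bar s'=(s+s')(\bar s+\bar s')-(s\bar s'+\bar ss').$$
The norm maps a uniformiser to a uniformiser and induces squaring, a bijection, on the residue field. Hence every nonzero element of $m$ of valuation at least $r$ is congruent, modulo elements of larger valuation, to some $s\bar s$ with $v(s)\ge r/2$. The claim follows by successive approximation.

Write $-(\zeta+\bar\zeta)=s\bar s+z+\bar z$ as in the definition of $\Sigma$. Then $n=n(s,\zeta+z)$ lies in $U_a(k)$. The entries of $u^{-1}n$ above the diagonal are $-\tau\bar s$, $\tau s$ and $\tau\zeta-Z_\tau+\tau z$, so that $u^{-1}n$ fixes $y$.
\end{proof}

\subsection{The descent theorem}

\begin{thm}\label{descent}
For every $x\in\B(G,K)$, we have $c(x)\ge c(G)$, with equality if and only if $x\in\B(G,k)$.
\end{thm}

\begin{proof}
Assume first that $G$ is quasi-split. The inequality follows from the Iwasawa decomposition, Lemma \ref{parabolic} and Proposition \ref{apartment}. These results also show that $Y=\{x,\ c(x)=c(G)\}$ has the first two properties of Lemma \ref{rankone}. Let us check the third one.

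Let $a$ be a nondivisible positive root, $y\in A(S,k)$ and $u\in U_a(K)$, with $c(uy)=c(y)$. We apply the equality case of Lemma \ref{parabolic} to a dominant cocharacter of $S$ that separates the weights of $S$ on $\g$.

Since $G$ is adjoint, the simple relative roots form a basis of $X^*(S)$. As $a$ is conjugate to one of them, there is $\mu\in X_*(S)$ with $\langle a,\mu\rangle=1$. The element $H=d\mu(1)$ of $\Lie T$ satisfies $v_y(H)=0$, so there is $\tilde H\in H+\Lie U$ such that $v_y(\Ad(u^{-1})\tilde H)=0$. Let $Z\in(\g_a)_K$ be the image of $u$. The component of weight $a$ of $\Ad(u^{-1})\tilde H$ is
$$\tilde H_a+[H,Z]=\tilde H_a+Z.$$
Thus $Z$ is congruent to the $k$-rational element $-\tilde H_a$ modulo $\{v_y\ge0\}$. Multiplying $u$ on the left by an element of $U_a(k)$ and on the right by an element of $U_a(K)_y$, we may assume that $u\in U_{2a}(K)$. If $2a$ is not a root, we are done.

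Otherwise, write $u=(1+Z_\tau E_{13})_\tau$ and apply Lemma \ref{parabolic} to $X=E_{32}-E_{21}\in\g_{-a}$, whose valuation is $r/2$. Let $\zeta E_{23}-\bar\zeta E_{12}$ be the component of weight $a$ of the lift $\tilde X$. As $[E_{13},X]=E_{12}+E_{23}$, the component of weight $a$ of $\Ad(u^{-1})\tilde X$ is
$$\big((\tau\zeta-Z_\tau)E_{23}-(\tau\bar\zeta+Z_\tau)E_{12}\big)_\tau.$$
Its valuation is at least $r/2$, which means that $v(Z_\tau-\tau\zeta)\ge r$ and $v(Z_\tau+\tau\bar\zeta)\ge r$ for all $\tau$. Lemma \ref{unitary} applies, and the quasi-split case is complete.

In general, let $k_1/k$ be a finite unramified extension over which $G$ is quasi-split. We may assume that $k_1\subset K$. We have $c(G_{k_1})=c(G)$ and, directly from the definition,
$$c(x)=c(\g_{k_1},v_x)+c(\g,v_x|_{\g_{k_1}}).$$
Hence $c(x)\ge c(G)$, with equality if and only if $x\in\B(G,k_1)$ and $v_x|_{\g_{k_1}}$ is defined over $k$. By unramified descent for lattices, the second condition means that $v_x|_{\g_{k_1}}$ is invariant under $\Gal(k_1/k)$. The map $x\mapsto v_x|_{\g_{k_1}}$ is injective on $\B(G,k_1)$: two distinct points lie in a common apartment, and their valuations differ on one of its root spaces. Equality therefore holds exactly on $\B(G,k_1)^{\Gal(k_1/k)}=\B(G,k)$.
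\end{proof}

\section{The converse of tame descent}

In this section, $K/k$ is a finite Galois extension with group $\Gamma$, whose wild inertia subgroup has order $q>1$. We assume that $G$ is absolutely simple. This is harmless: an adjoint group is a product of groups $\Res_{m/k}G'$ with $G'$ absolutely simple, and the inclusion of the building in the fixed locus for such a factor is the inclusion $\B(G',m)\subset\B(G',Km)^{\Gal(Km/m)}$.

All our barbs come from a single element of $K$. Since $q$ divides the ramification index and the residue field is perfect, there is $z\in K$ such that $v(z^q-\pi)>1$. For $\gamma\in\Gamma$, the $q$-th power of $\gamma z/z$ reduces to $1$, hence so does $\gamma z/z$. Thus
\begin{equation}\label{z}
v(z)=1/q\qquad\text{and}\qquad v(\gamma z-z)>v(z)\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\subsection{Odd unitary groups}

Outer forms of type $A_{2n}$ over a local field are quasi-split.

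\begin{prop}\label{odd}
Let $G$ be an outer form of type $A_{2n}$, split by the quadratic extension $l/k$ with nontrivial automorphism $\sigma$. Then $\B(G,l)^\sigma=\B(G,k)$, whatever the ramification of $l/k$.
\end{prop}

\begin{proof}
We apply Lemma \ref{rankone} to $Y=\B(G,l)^\sigma$. The first property follows from the uniqueness in the Iwasawa decomposition, and the second was recalled in the notations.

Let $a$, $y$ and $u$ be as in the third property, so that $u^{-1}\sigma(u)$ fixes $y$. The space $(\g_a)_l$ is the sum of two root spaces exchanged by $\sigma$. The image $Z=Z_1+Z_2$ of $u$ satisfies $v_y(\sigma Z_1-Z_2)\ge0$, so it is congruent modulo $\{v_y\ge 0\}$ to the rational element $Z_1+\sigma Z_1$. We may therefore assume that $u\in U_{2a}(l)$, and that $2a$ is a root. Then $u=1+\zeta E_{13}$ and $\sigma(u)=1-\bar\zeta E_{13}$ with $\zeta\in l$. Hence $v(\zeta+\bar\zeta)\ge r$, and Lemma \ref{unitary} concludes.
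\end{proof}

\subsection{Anisotropic groups}

If $G$ is anisotropic, then $G=\PGL_1(D)$ for a central division algebra $D$, of degree $n$ say \cite{BT3}, and $\B(G,k)$ is a single point $y$.

The valuation of $D$ has value group $\frac1n\ZZ$. Let $w$ be its scalar extension to the algebra $D_K$. Over an unramified splitting field, this scalar extension is the operator valuation of the norm attached to $y$, and this description is preserved by further extensions. Consequently, $\mf O_K=\{w\ge0\}$ is the hereditary order attached to $y\in\B(G,K)$, and its radical is $\mf P_K=\{w>0\}$. The facets of $\B(G,K)$ whose closure contains $y$ correspond to the parabolic subgroups of $R_K^\times$, where $R_K$ is the semisimple algebra $\mf O_K/\mf P_K$; see \cite{BTGL}. In terms of the graded pieces of the two valuations,
\begin{equation}\label{R}
R_K=\bigoplus_{s\in(\frac1n\ZZ\,\cap\,v(K^\times))/\ZZ}\mathrm{gr}_sD\otimes_\kappa\mathrm{gr}_{-s}K.
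\end{equation}

\begin{prop}\label{aniso}
We have $\B(G,K)^\Gamma=\{y\}$ if and only if $p$ does not divide $n$.
\end{prop}

\begin{proof}
Suppose that $p\nmid n$, and let $F$ be the maximal tame subextension of $K/k$. By \eqref{R}, we have $R_K=R_F$, so that $\mf O_K^\times=\mf O_F^\times(1+\mf P_K)$. As $[K:F]=q$ is prime to $n$, the group $G$ has the same rank over $F$ and over $K$. An apartment $A$ of $\B(G,F)$ through $y$ is thus an apartment of $\B(G,K)$. A small ball around $y$ in $\B(G,K)$ is covered by the $\mf O_K^\times$-translates of $A$ and is fixed pointwise by $1+\mf P_K$, so it lies in $\B(G,F)$. By tame descent, $y$ is an isolated point of the convex set $\B(G,K)^\Gamma$, hence its only point.

Suppose now that $p\mid n$. Choose $\Pi\in D$ with $\Pi^n=\pi$, and consider
$$N=1-\Pi^{n/p}\otimes z^{-q/p}\in\mf O_K.$$
Its image $\ol N$ in $R_K$ is nonzero by \eqref{R}, is fixed by $\Gamma$ by \eqref{z}, and satisfies $\ol N^p=0$. The kernels of the powers of $\ol N$ on the simple $R_K$-modules define a proper, $\Gamma$-stable parabolic subgroup of $R_K^\times$. The corresponding open facet does not contain $y$, and its barycentre is fixed by $\Gamma$.
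\end{proof}

\subsection{Isotropic groups}

\begin{prop}\label{iso}
Assume that $G$ is isotropic. If $G$ is an outer form of type $A_{2n}$, split by $l$, assume moreover that $1/q\notin v(l^\times)$. Then $\B(G,K)^\Gamma\ne\B(G,k)$.
\end{prop}

\begin{proof}
Let $S$ be a maximal split torus and $k_1/k$ a finite unramified extension over which $G$ is quasi-split, with $k_1=k$ in the odd unitary case. Choose a maximal $k_1$-split torus $S_1\supset S$ whose apartment contains $A(S,k)$, and set $T=Z_G(S_1)$. Let $TU$ be a Borel $k_1$-subgroup contained in a minimal parabolic $k$-subgroup that contains $S$. The highest root $\theta$ is defined over $k_1$, and its restriction $b$ to $S$ is the highest relative root. In particular $2b$ is not a root, and there is a canonical $k$-isomorphism $\exp:\g_b\to U_b$.

Let $y\in A(S,k)$. The valuation $v_y$ on $(\g_b)_{k_1}$ is Galois-invariant, so it has an orthogonal basis in $\g_b$. Expanding a root vector for $\theta$ in this basis, we see that one of the basis vectors $X\in\g_b$ has a $\theta$-component $X_\theta$ such that $v_y(X_\theta)=v_y(X)$. Moving $y$ in $A(S,k)$ adds an arbitrary constant to $v_y$ on $(\g_b)_{k_1}$. By \eqref{z}, we can thus arrange that
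$$v_y(zX)<0\le v_y\big((\gamma z-z)X\big)\quad\text{for all }\gamma\in\Gamma.$$
Then the point $x=\exp(zX)\,y$ of $\B(G,K)$ is fixed by $\Gamma$.

Suppose that $x\in\B(G,k)$, and let $K'\supset Kk_1$ be a finite extension that splits $T$. The Iwasawa decomposition over $k_1$, and its uniqueness over $K'$, give $x=ny$ with $n\in U(k_1)$. Hence $n=\exp(zX)\,n'$ with $n'\in U(K')_y$.

Write $U$ as an ordered product of absolute root groups, beginning with those contained in $U_b$, and let $\xi:U\to\g_\theta$ be the coordinate along $\theta$. In the odd unitary case, $\xi$ is defined over $l$. In all other cases, the root system over $k_1$ is reduced. Choosing the order so that roots with the same restriction to $S_1$ are adjacent, we then make $\xi$ defined over $k_1$. Now
$$\xi(n)=zX_\theta+\xi(n'),\qquad v_y(\xi(n'))\ge0>v_y(zX_\theta).$$
The ratio $\xi(n)/X_\theta$ therefore has valuation $1/q$. It lies in $l$ in the odd unitary case and in $k_1$ otherwise, which is a contradiction.
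\end{proof}

\begin{thm}\label{converse}
We have $\B(G,K)^\Gamma=\B(G,k)$ if and only if either $G=\PGL_1(D)$ for a division algebra $D$ of degree prime to $p$, or $G$ is an outer form of type $A_{2n}$, split by $l$, and $Kl/l$ is tamely ramified. The second case forces $p=2$.
\end{thm}

\begin{proof}
By Propositions \ref{aniso} and \ref{iso}, only the odd unitary groups remain. Proposition \ref{odd}, applied over $K$ if $l\not\subset K$, shows that
$$\B(G,K)^\Gamma=\B(G,Kl)^{\Gal(Kl/k)}.$$
We may thus assume that $l\subset K$. If $K/l$ is tame, then $l/k$ is wild and $p=2$, and we conclude by tame descent and Proposition \ref{odd}. If $K/l$ is wild, then $1/q\notin v(l^\times)$ and Proposition \ref{iso} applies.
\end{proof}

\section{The length of the barbs}

Until Corollary \ref{different}, $G$ is split and simple, $p$ is good for $G$, and $K/k$ is a ramified cyclic extension of degree $p$. Fix a generator $\sigma$ of its Galois group and a uniformiser $\varpi$ of $K$, and set
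$$\eta=\sigma\varpi/\varpi-1,\qquad t=v(\eta).$$
We have $0<(p-1)t\le v(p)$. If $a\in K$ has valuation $j/p$, then $\sigma a-a\equiv j\eta a$ modulo elements of valuation larger than $v(a)+t$; see \cite[IV]{Serre}.

In type $A_{n-1}$, let $\mc G=\GL_n$ and let $V$ be its standard representation. In the other types, let $\mc G$ be the adjoint Chevalley group and $V$ its adjoint representation. In both cases, $\mc G$ is a closed subgroup scheme of $\GL(V)$ over $\ZZ$ \cite[5.3.5]{Conrad}. We work in the extended building of $\mc G$. In type $A$, this adds to $\B(G,K)$ an orthogonal factor $\RR$ on which $\sigma$ acts trivially, and we omit it from the notation.

Let $T$ be the standard maximal torus, $A=X_*(T)\otimes\RR$ its apartment, and $(b_i)$ a basis of $V$ made of weight vectors, of weights $\chi_i$. In this section, $v_x$ denotes the valuation on $V_K$ attached to $x$: for $y\in A$, the basis $(b_i)$ is orthogonal and $v_y(b_i)=\chi_i(y)$. The valuation $v_x$ determines $x$. For a $k$-linear endomorphism $f$ of $V_K$, we set $w_x(f)=\inf_{X\neq 0}\big(v_x(fX)-v_x(X)\big)$.

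\subsection{Reminders on nilpotent orbits}

Let $e\ne0$ be a nilpotent element of $\Lie\mc G_{\ol\kappa}$ and $\lambda_e$ a cocharacter associated with $e$ \cite[5.3]{Jantzen}. It acts on $e$ with weight $2$. For a real cocharacter $\mu$, let $m(e,\mu)$ be the smallest weight of $\mu$ that occurs in $e$. As $p$ is good, the following facts hold.

\begin{enumerate}
\item[(N1)] We have $m(e,\mu)\le2\|\mu\|/\|\lambda_e\|$ for all $\mu$. Every maximal torus of the parabolic subgroup $P_e$ defined by $\lambda_e$ has a nonzero cocharacter for which equality holds. The group $P_e$ depends only on $e$, contains the $\ol\kappa$-points of the centraliser of $e$, and is defined over $\kappa$ if $e$ is (\cite{Kempf}, \cite{Premet}, \cite{McN04}).
\item[(N2)] The scheme-theoretic centraliser of $e$ in $\mc G_{\ol\kappa}$ is smooth \cite[Section 2]{Jantzen}. This is the reason for using $\GL_n$ in type $A$.
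\item[(N3)] Up to conjugacy, $\lambda_e\in X_*(T)$ defines a distinguished parabolic subgroup $Q$ of a Levi subgroup $L\supset T$, and $e$ lies in the dense orbit of $Z_L(\lambda_e)$ on the weight $2$ space of $\Lie L$ \cite{Premet}. If $e^{[p]}=0$, the unipotent radical of $Q$ has nilpotence class less than $p$ \cite{McN02}. In that case its exponential map is defined over $\ZZ_{(p)}$ \cite[Section 5]{Seitz}.
\end{enumerate}

\begin{defn}
We set $\ell_p(G)=\frac12\max\{\|\lambda_e\|,\ e\in\Lie\mc G_{\ol\kappa},\ e\ne0,\ e^{[p]}=0\}$. This number depends only on $p$, the root system and the norm.
\end{defn}

For $\GL_n$, the condition is that the Jordan blocks of $e$ have size at most $p$, and a block of size $j$ contributes $(j^3-j)/12$ to $\|\lambda_e/2\|^2$. This gives the formula in the introduction.

\subsection{The depth of the Galois action}

We define the depth of $\sigma$ at a point $x\in\B(G,K)$ by $r(x)=w_x(\sigma-1)$.

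\begin{prop}\label{depth}
Let $g\in\mc G(K)$, and let $(m_{ij})$ be the matrix of $g^{-1}\sigma(g)-1$ on $V_K$. For all $y\in A$,
\begin{equation}\label{formula}
r(gy)=\min\Big(t,\ \min_{i,j}\big(v(m_{ij})+\chi_i(y)-\chi_j(y)\big)\Big).
\end{equation}
In particular, $r$ is Lipschitz and concave. Moreover,
$$\B(G,K)^\sigma=\{r\ge0\}\qquad\text{and}\qquad\B(G,k)=\{r=t\}.$$
\end{prop}

\begin{proof}
The identity $(\sigma-1)(\varpi X)-\sigma(\varpi)(\sigma-1)X=\eta\varpi X$ shows that $r\le t$. For $y\in A$, the map $\sigma$ is an isometry of $v_y$ and $w_y(\sigma-1)=t$. Formula \eqref{formula} then follows from
\begin{equation}\label{N}
g^{-1}\circ(\sigma-1)\circ g=\big(g^{-1}\sigma(g)-1\big)\circ\sigma+(\sigma-1).
\end{equation}
Any two points lie in an apartment $gA$, so $r$ is Lipschitz and concave. As $\sigma$ has finite order, the condition $r(x)\ge0$ means that $\sigma$ preserves $v_x$, that is, fixes $x$. It is also clear that $r=t$ on $\B(G,k)$.

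Conversely, assume that $r(x)=t$. Every $f\in\End_k(K)$ can be written $f=\sum_{i<p}a_i(\sigma-1)^i$ with $a_i\in K$. Modulo terms of valuation larger than $v(\eta^i\varpi^j)$, we have
$$(\sigma-1)^i\varpi^j\equiv j(j+pt)\cdots\big(j+(i-1)pt\big)\,\eta^i\varpi^j.$$
The coefficient is a monic polynomial of degree $i<p$ in $j$, so these coefficients are linearly independent functions of $j\in\mathbb F_p$. Hence the operator valuation of $f$ on $K$ equals $\min_i(v(a_i)+it)$. Since $r(x)=t$, this number is at most $w_x(1\otimes f)$.

Applying this to the projections of $K=\bigoplus_{j<p}k\varpi^j$, whose operator valuation is $0$, we find that the decomposition $V_K=\bigoplus_{j<p}\varpi^jV_k$ is orthogonal for $v_x$. Thus $v_x$ is defined over $k$. In type $A$, this means that $x\in\B(G,k)$. In the other types, it means that $c(x)=0$, and Theorem \ref{descent} gives the same conclusion.
\end{proof}

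\subsubsection*{The leading term of $\sigma$}

Let $x=gy$, with $y\in A$, be a point of depth $\rho$, where $0<\rho<t$. The graded space of $(V_K,v_y)$ is $V_\kappa\otimes\kappa[\varpi^{\pm1}]$. By \eqref{N}, the maps $N=g^{-1}\circ(\sigma-1)\circ g$ and $g^{-1}\sigma(g)-1$ induce the same nonzero endomorphism of degree $\rho$ of this space. It is $\kappa[\varpi^{\pm1}]$-linear, and specialising it at $\varpi=1$ gives a nonzero matrix $e\in\End(V_\kappa)$, which we call a \emph{leading term} at $x$. The entry $e_{ij}$ is nonzero exactly when $v(m_{ij})+\chi_i(y)-\chi_j(y)=\rho$. Hence, for $\mu\in X_*(T)\otimes\RR$, formula \eqref{formula} yields
\begin{equation}\label{slope}
r\big(g(y+\mu)\big)\le\rho+m(e,\mu),\quad\text{with equality if $\mu$ is small.}
\end{equation}

\begin{lem}\label{leading}
We have $e\in\Lie\mc G_\kappa$ and $e^{[p]}=0$. The orbit of $e$ under $\mc G(\ol\kappa)$ depends only on $x$, and $g$ can be chosen so that $T\subset P_e$.
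\end{lem}

\begin{proof}
Choose an algebraically closed valued extension $\Omega$ of $K$ with value group $\RR$, and a homomorphism $s\mapsto[s]$ from $\RR$ to $\Omega^\times$ such that $v([s])=s$ and $[1/p]=\varpi$. Define $\tau_y\in T(\Omega)$ by $\chi(\tau_y)=[\chi(y)]$. Then
$$\tau_y\,g^{-1}\sigma(g)\,\tau_y^{-1}=1+[\rho]E$$
for an integral matrix $E$ that reduces to $e$. Expanding the equations of $\mc G$ in $\GL(V)$ to first order, we obtain $e\in\Lie\mc G_\kappa$. From $(1+N)^p=1$ we get
$$w_y(N^p)\ge v(p)+\rho>p\rho,$$
so that $e^p=0$.

If $x=g'y'$ is another expression and $h=g^{-1}g'$, then $\tau_yh\tau_{y'}^{-1}$ is an integral point of $\mc G$, with reduction $\ol h\in\mc G(\kappa)$. The map $N$ is replaced by $h^{-1}Nh$, and $e$ by $\ol h^{-1}e\ol h$. Let $M\subset\mc G_\kappa$ be the reductive subgroup containing $T$ whose roots are the $\alpha$ with $\alpha(y)\in\frac1p\ZZ$. Taking $y'=y$ and $h=u_\alpha(a\varpi^{-p\alpha(y)})$ with $a$ integral, we can conjugate $e$ by any product of root elements of $M(\kappa)$.

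It is therefore enough to show that the reduced group $M\cap P_e$ is parabolic in $M$. Indeed, it is defined over $\kappa$, so some conjugate of it by such a product then contains $T$.

Let $Z\subset T_\kappa$ be the diagonalisable subgroup scheme with character group
$$X^*(T)/\{\chi,\ \chi(y)\in\tfrac1p\ZZ\}.$$
It need not be smooth. It centralises $M$, its fixed space in $\Lie\mc G_\kappa$ is $\Lie M$, and it acts on $e$ through a character, since all weights $\chi$ occurring in $e$ satisfy $\chi(y)\equiv\rho$ modulo $\frac1p\ZZ$. Locally for the flat topology, a point of $Z$ is thus the product of a point of $\lambda_e(\mathbb G_m)$ and a point of the centraliser of $e$. By (N1) and (N2), we get $Z\subset P_e$.

In other words, $P_e$ is a point of the fixed scheme $X^Z$, where $X$ is the variety of conjugates of $P_e$. Taking $Z$-invariants is exact, so at each point of $X^Z$ the map from $\Lie M$ to the tangent space of $X^Z$ is surjective. The $M$-orbits in $X^Z$ are consequently open, hence closed, hence complete. The stabiliser of $P_e$ in $M$ is therefore parabolic.
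\end{proof}

\subsection{Distance to the building}

\begin{thm}\label{length}
Every $x\in\B(G,K)^\sigma$ satisfies
$$d\big(x,\B(G,k)\big)\le\ell_p(G)\,\big(t-r(x)\big),$$
and the maximum of $d(\cdot,\B(G,k))$ on $\B(G,K)^\sigma$ is exactly $\ell_p(G)\,t$.
\end{thm}

\begin{proof}
Write $\ell=\ell_p(G)$. As $r$ is concave and takes the value $t>0$, the points of positive depth are dense in the fixed locus. To prove the inequality, we may thus assume that $r(x)>0$. The set
$$C=\{x'\in\B(G,K),\ r(x')\ge r(x)+d(x,x')/\ell\}$$
is nonempty, closed and bounded, hence compact. Let $x'$ maximise $r$ on $C$, and suppose that $r(x')<t$. By Lemma \ref{leading}, we can write $x'=gy$ with a leading term $e$ such that $T\subset P_e$. By (N1) and \eqref{slope}, there is a small $\mu\ne0$ such that
$$r\big(g(y+\mu)\big)=r(x')+2\|\mu\|/\|\lambda_e\|\ge r(x')+\|\mu\|/\ell.$$
The point $g(y+\mu)$ lies in $C$, which contradicts the choice of $x'$. Hence $r(x')=t$, so that $x'\in\B(G,k)$ and $d(x,x')\le\ell\,(t-r(x))$.

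We now construct a barb of length $\ell t$. Choose $e$ with $e^{[p]}=0$ and $\|\lambda_e\|=2\ell$, in the position described in (N3). By Lang's theorem, applied to the dense orbit, we may assume that $e$ is $\kappa$-rational. Lift it to an element $\tilde e$ of weight $2$ in the Lie algebra of $L$ over the ring of integers of $k$. By (N3), the formula $\varepsilon(a)=\exp(a\tilde e)$ defines a homomorphism $\mathbb G_a\to\mc G$ over this ring. On $V$, we have $\varepsilon(a)=\sum_i a^iE_i$, where $E_0=1$, $E_1=\tilde e$, and $E_i$ is an integral matrix of weight $2i$ for $\lambda_e$.

For $0\le\rho<t$, set
$$y_\rho=\Big(\rho-t-\frac1p\Big)\frac{\lambda_e}2\in A,\qquad x_\rho=\varepsilon(\varpi)\,y_\rho.$$
With $g=\varepsilon(\varpi)$, we have $g^{-1}\sigma(g)=\varepsilon(\eta\varpi)$. The term $(\eta\varpi)^iE_i$ has operator valuation at least $i\rho$ at $y_\rho$, with equality for $i=1$. If $\rho>0$, it follows that $r(x_\rho)=\rho$ and that the leading term is a nonzero multiple of $e$.

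Any point $x'\in\B(G,k)$ lies in an apartment containing $x_\rho$. Using \eqref{slope} in this apartment, together with Lemma \ref{leading} and (N1), we get
$$t=r(x')\le\rho+d(x_\rho,x')/\ell.$$
Letting $\rho$ tend to $0$, we find that $x_0$ is fixed by $\sigma$ and that $d(x_0,\B(G,k))\ge\ell t$.
\end{proof}

If $k$ has characteristic $p$, then $t$ takes arbitrarily large values as $K$ varies. The length of the barbs thus cannot be bounded in terms of the group and the ramification index alone. A suitable invariant is the logarithmic different
$$\delta(K/F)=v(\mf D_{K/F})+v(\varpi_K)-v(\varpi_F),$$
where $\mf D_{K/F}$ is the different and $\varpi_K$, $\varpi_F$ are uniformisers. It is additive in towers, vanishes for tame extensions, and equals $(p-1)t$ for the extension considered above.

\begin{cor}\label{different}
Let $G$ be absolutely simple and split over a tamely ramified extension, and assume that $p$ is good for $G$. For every finite Galois extension $K/k$ with group $\Gamma$ and every $x\in\B(G,K)^\Gamma$, we have
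$$d\big(x,\B(G,k)\big)\le\frac{\ell_p(G)}{p-1}\,\delta(K/k).$$
If $G$ is split, the constant cannot be improved.
\end{cor}

\begin{proof}
Replacing $K$ by its compositum with a tame Galois splitting field does not change $\delta(K/k)$. We may thus assume that $G$ splits over $F=K^I$, where $I$ is the wild inertia subgroup. Choose normal subgroups $1=I_0\subset\dots\subset I_s=I$ of $I$ with successive quotients of order $p$, and set $K_i=K^{I_i}$. Let $x_0=x$, and let $x_i$ be the point of the closed convex set $\B(G,K_i)$ nearest to $x_{i-1}$. By uniqueness of nearest points in a CAT(0) space, each $x_i$ is fixed by $I$. Theorem \ref{length}, which is insensitive to rescaling $v$, gives
$$d(x_{i-1},x_i)\le\frac{\ell_p(G)}{p-1}\,\delta(K_{i-1}/K_i).$$
Summing over $i$, we obtain the required bound for $d(x,\B(G,F))$. The point of $\B(G,F)$ nearest to $x$ is fixed by $\Gamma$, so it lies in $\B(G,k)$ by tame descent. The last assertion is the equality in Theorem \ref{length}.
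\end{proof}

\section{Descent in the compactification}

Let $K/k$ be a finite extension. The maximal Satake-Berkovich compactification $\ol\B(G,K)$ is the disjoint union of the buildings $\B(P_{\sss},K)$, where $P$ runs over the parabolic $K$-subgroups and $P_{\sss}=P/R(P)$. The inclusion $\ol\B(G,k)\subset\ol\B(G,K)$ is given on each stratum by the canonical inclusion of buildings \cite[Theorem 4.1, Proposition 4.5]{RTW1}. Since $G$ is adjoint, so are the groups $P_{\sss}$.

\begin{cor}
\begin{enumerate}
\item A point of the stratum $\B(P_{\sss},K)$ belongs to $\ol\B(G,k)$ if and only if $P$ is defined over $k$ and the conductor of the point, relative to $P_{\sss}$, equals $c(P_{\sss})$.
\item If $G$ is absolutely simple and $K/k$ is Galois with group $\Gamma$, then $\ol\B(G,K)^\Gamma=\ol\B(G,k)$ if and only if $K/k$ is tamely ramified or we are in one of the two cases of Theorem \ref{converse}.
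\end{enumerate}
\end{cor}

\begin{proof}
The first point is Theorem \ref{descent} for the groups $P_{\sss}$. By \cite[Section 3]{Chanfi}, the set $\ol\B(G,K)^\Gamma$ is the closure of $\B(G,K)^\Gamma$. The compact set $\ol\B(G,k)$ is the closure of $\B(G,k)$ and meets $\B(G,K)$ along $\B(G,k)$. The second point thus follows from tame descent and Theorem \ref{converse}.
\end{proof}

\begin{ex}
Let $k=\QQ_2$ and $K=\QQ_2(\sqrt2)$, so that $t=1$.

For $G=\PGL_3$, whose building is the one considered in the examples of \cite{Chanfi}, the nonzero matrices of square zero have Jordan type $(2,1)$, and their associated cocharacters are conjugate to a coroot $\alpha^\vee$. The longest barbs therefore have length $\|\alpha^\vee\|/2$, which is twice the height of an alcove of $\B(G,K)$. The boundary strata of type $\PGL_2$ that are defined over $k$ carry barbs of the same length.

Now let $G'$ be the adjoint unitary group in three variables attached to $K/k$. Over $K$, it has the same building and the same compactification as $G$. However, by Proposition \ref{odd} and the corollary above, its Galois involution has no barbs, either in the building or at the boundary.
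\end{ex}

\begin{thebibliography}{McN04}

\bibitem[BT72]{BT1} F. Bruhat, J. Tits. Groupes r\'eductifs sur un corps local I. \emph{Publ. Math. IH\'ES} 41 (1972).

\bibitem[BT84a]{BT2} F. Bruhat, J. Tits. Groupes r\'eductifs sur un corps local II. \emph{Publ. Math. IH\'ES} 60 (1984).

\bibitem[BT84b]{BTGL} F. Bruhat, J. Tits. Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. \emph{Bull. Soc. Math. France} 112 (1984).

\bibitem[BT87]{BT3} F. Bruhat, J. Tits. Groupes alg\'ebriques sur un corps local III. \emph{J. Fac. Sci. Univ. Tokyo} 34 (1987).

\bibitem[Cha00]{Chai} C.-L. Chai. N\'eron models for semiabelian varieties: congruence and change of base field. \emph{Asian J. Math.} 4 (2000).

\bibitem[Cha20]{Chanfi} D. Chanfi. Wonderful compactifications of Bruhat-Tits buildings in the non-split case. arXiv preprint, 2020.

\bibitem[Con14]{Conrad} B. Conrad. Reductive group schemes. In \emph{Autour des sch\'emas en groupes I}, Soc. Math. France, 2014.

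\bibitem[Jan04]{Jantzen} J. C. Jantzen. Nilpotent orbits in representation theory. In \emph{Lie Theory}, Progr. Math. 228, 2004.

\bibitem[Kem78]{Kempf} G. Kempf. Instability in invariant theory. \emph{Ann. of Math.} 108 (1978).

\bibitem[Lan04]{Langer} A. Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math.} 159 (2004).

\bibitem[McN02]{McN02} G. McNinch. Abelian unipotent subgroups of reductive groups. \emph{J. Pure Appl. Algebra} 167 (2002).

\bibitem[McN04]{McN04} G. McNinch. Nilpotent orbits over ground fields of good characteristic. \emph{Math. Ann.} 329 (2004).

\bibitem[MP94]{MP} A. Moy, G. Prasad. Unrefined minimal $K$-types for $p$-adic groups. \emph{Invent. Math.} 116 (1994).

\bibitem[Pra20]{Prasad} G. Prasad. Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat-Tits theory. \emph{Amer. J. Math.} 142 (2020).

\bibitem[Pre03]{Premet} A. Premet. Nilpotent orbits in good characteristic and the Kempf-Rousseau theory. \emph{J. Algebra} 260 (2003).

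\bibitem[RTW10]{RTW1} B. R\'emy, A. Thuillier, A. Werner. Bruhat-Tits theory from Berkovich's point of view I. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010).

\bibitem[RTW21]{RTW4} B. R\'emy, A. Thuillier, A. Werner. An intrinsic characterization of Bruhat-Tits buildings inside analytic groups. arXiv:2109.05939.

\bibitem[Rou77]{Rou} G. Rousseau. \emph{Immeubles des groupes r\'eductifs sur les corps locaux}. Thesis, Orsay, 1977.

\bibitem[Sei00]{Seitz} G. Seitz. Unipotent elements, tilting modules, and saturation. \emph{Invent. Math.} 141 (2000).

\bibitem[Ser79]{Serre} J.-P. Serre. \emph{Local Fields}. Springer, 1979.

\bibitem[Tit79]{Tits} J. Tits. Reductive groups over local fields. \emph{Proc. Sympos. Pure Math.} 33, part 1 (1979).

\end{thebibliography}

\end{document}
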